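\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=black,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sfu}{\mathsf{u}}
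\newcommand{\sfv}{\mathsf{v}}
\newcommand{\sfw}{\mathsf{w}}
\newcommand{\sfZ}{\mathsf{Z}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ext}{\mathrm{Ext}}
\setlist[enumerate]{label={(\roman*)}}

\begin{document}

\baselineskip=16pt
\parskip=5pt

\title[Weyl symmetry via a linear recurrence]{Weyl symmetry for stable pairs via a linear recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buelles and Moreira proved that the stable pairs series of a Calabi--Yau 3-fold with a ruled divisor $W\to C$ is, after normalization, a rational function of two variables which is symmetric under the Weyl reflection. We give a short proof of their theorem.

A dimension count reduces the problem to the projective completion of $K_W$. After twisting $K_W$ by sufficiently many fibers, the reflection comes from exchanging the two factors of $W\times_C W$. The invariants satisfy a linear recurrence in the number of fibers, and solving it backwards yields both the rationality and the symmetry.
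\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Consider a Calabi--Yau 3-fold $X$ and a smooth divisor $W\subset X$ which is a $\BP^1$-bundle
\[ p\colon W=\BP_C(\CE)\to C \]
over a smooth projective curve of genus $g$. Write $\sfw$ for the class of $W$, and $\sfb$ and $\sfc$ for the classes of a fiber and of a fixed section of $p$. Adjunction gives $\sfw\cdot\sfb=-2$, so that
\[ \beta\longmapsto \beta+(\sfw\cdot\beta)\,\sfb \]
is a reflection of $H_2(X,\BZ)$. Buelles and Moreira~\cite{BM21} determined its effect on the Pandharipande--Thomas invariants~\cite{PT09}, which they collect in the series
\[ \PT_\beta(q,Q)=\sum_{n,j\in\BZ}\PT_{\beta+j\sfb,n}\,(-q)^n\,Q^j\,. \]
Their hypothesis is that some nef class $A$ on $X$ vanishes only on the ray of $\sfb$. We will need only the following part of it:\footnote{The number $A\cdot\sfc$ is the positive integer $a_0$ of \cite[Section 2.1]{BM21}.}
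\begin{equation}\label{eq: nef}\tag{$\diamondsuit$}
A \text{ is nef}\,,\qquad A\cdot\sfb=0\,,\qquad A\cdot\sfc>0\,.
\end{equation}
The purpose of this paper is a new proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{BM21}}]\label{thm: main}
Assume that $X$ carries a class $A$ as in~\eqref{eq: nef}. For every $\beta\in H_2(X,\BZ)$ the quotient $\PT_\beta(q,Q)/\PT_0(q,Q)$ is the expansion of a rational function $f_\beta\in\BQ(q,Q)$, and
\begin{align*}
f_\beta(q^{-1},Q)&=f_\beta(q,Q)\,,\\
f_\beta(q,Q^{-1})&=Q^{-\sfw\cdot\beta}\,f_\beta(q,Q)\,.
\end{align*}
\end{theorem}

The idea is to let the normal bundle $K_W$ of the divisor vary. Fix a point $y\in C$ and define the \emph{local models}
\[ Y_k=\BP_W\big(K_W\otimes p^\ast\CO_C(ky)\oplus\CO_W\big)\,,\qquad k\in\BZ\,. \]
We identify $W$ with the zero section and again call its class $\sfw$. Let $F$ be a fiber of $Y_k\to C$. For $m,s\geq0$ we count stable pairs of degree $m$ over $C$ through $s$ points:
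\begin{equation}\label{eq: Zk}
Z_k^{m,s}=\sum_{F\cdot\beta=m}\ \sum_{n\in\BZ}(-q)^n\,x^{-\sfw\cdot\beta}\int_{[P_n(Y_k,\beta)]^{\vir}}\tau_0(\pt)^s\,.
\end{equation}
The variable $x$ is a square root of $Q$, and the reflection acts by $x\mapsto x^{-1}$. We use the fields
\[ \Lambda=\BQ((q))\,,\qquad \BK=\Lambda((x))\,,\qquad \BK_0=\Lambda(x+x^{-1})\subset\BK\,. \]
The series~\eqref{eq: Zk} lie in $\BK$. The subfield $\BK_0$ consists of the expansions of rational functions in $x$ which are invariant under the reflection.

\begin{theorem}\label{thm: local}
For all $k\in\BZ$ and $m,s\geq0$ we have $Z_k^{m,s}/Z_k^{0,0}\in\BK_0$.
\end{theorem}

For large $k$ there is a geometric reason. The 3-fold $Y_k$ deforms to a birational model of $W\times_CW$, and the exchange of the two factors shows that the quotient is a symmetric \emph{Laurent polynomial}. The remaining values of $k$ are reached by a linear recurrence. Solving the recurrence backwards requires division, and this is how denominators arise.

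The link to $X$ is provided by the untwisted model $Y_0$.

\begin{theorem}\label{thm: reduction}
Under assumption~\eqref{eq: nef}, each series $x^{-\sfw\cdot\beta}\,\PT_\beta(q,x^2)$ is a finite $\Lambda$-linear combination of the series $Z_0^{m,s}$.
\end{theorem}

Theorems~\ref{thm: local} and~\ref{thm: reduction} give the rationality in $Q$ and the second functional equation. The rest of Theorem~\ref{thm: main} then follows from the $q\leftrightarrow q^{-1}$ symmetry in a single curve class (Theorem~\ref{thm: q}), which is an input in~\cite{BM21} as well.

\subsection{Outline}
Section~\ref{sec: pairs} recalls the results on stable pairs that we use and describes the local models. In Section~\ref{sec: positive} we prove Theorem~\ref{thm: local} for $k\geq3$, and in Section~\ref{sec: recurrence} for all $k$. Section~\ref{sec: global} contains the proofs of Theorems~\ref{thm: reduction} and~\ref{thm: main}. The 3-folds involved are displayed below. Each wavy arrow is a comparison made with the degeneration formula, the straight line is a deformation, and $\widetilde Y$ is a blow-up of $W\times_CW$ with involution $\sigma$.
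\[
\begin{tikzcd}[column sep=large]
X\arrow[r,leftrightsquigarrow,"\ref{sec: global}"]&
Y_0\arrow[r,leftrightsquigarrow,"\ref{sec: recurrence}"]&
Y_{k\geq 3}\arrow[r,no head,"\ref{subsec: geometry}"]&
Y\arrow[r,leftrightsquigarrow,"\ref{subsec: symmetry}"]&
\widetilde Y\arrow[loop right,"\sigma"]
\end{tikzcd}
\]

\subsection{Related work}
The proof in~\cite{BM21} adapts the work of Beentjes, Calabrese and Rennemo on the crepant resolution conjecture~\cite{BCR22}, which covers the case that $X$ resolves an orbifold. It constructs a perverse $t$-structure and a derived anti-equivalence, establishes boundedness for semistable objects supported on $W$, and performs three wall-crossings. We know of no other earlier proof. None of these steps occurs here. On the other hand, our argument says nothing about the perverse stable pairs of~\cite{BM21} or about the categorical origin of the symmetry. A recent application of Theorem~\ref{thm: main} is given in~\cite{BP26}.

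Several of our ingredients are borrowed. For $g\geq1$, Wilson deformed a ruled divisor to $2g-2$ rational curves and related the reflection to flops~\cite{Wi92,Wi97}; see~\cite{KMP96} for the physical picture and~\cite{Lu26} for 3-folds which are not Calabi--Yau. The dimension count of Section~\ref{subsec: symmetry} is the one by which Li and Ruan~\cite{LR01} proved the flop formula, carried over to sheaves by Hu and Li~\cite{HL12}. Triangular relations between absolute and relative invariants, as in Section~\ref{sec: global}, are a technique of Maulik and Pandharipande~\cite{MP06}. Changing the degree of a bundle by attaching rational tails is familiar from the theory of local curves~\cite{BP08,OP10} and from the Seidel representation~\cite{Se97}. In particular, McDuff and Tolman~\cite{MT06} found a geometric series in the inverse of a Seidel element of $\BF_2$, which is a prototype for our denominators. What we add is the use of the twist $k$ to deduce rationality and symmetry, in every genus, from cases where the reflection is an automorphism.

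\subsection{Conventions}
All varieties are complex. As in~\cite{BCR22,Br11}, a Calabi--Yau 3-fold is smooth and projective with $K_X\cong\CO_X$ and $H^1(X,\CO_X)=0$. Projective bundles parametrize lines. The zero curve class counts as effective. We often omit pullbacks of divisor classes from the notation. A series $\Phi$ is called an expansion of $v/u$, for Laurent polynomials $u\neq0$ and $v$, if $u\,\Phi=v$.

\section{Stable pairs and degeneration}\label{sec: pairs}

In this section we state the results that we take from the literature and set up the local models.

\subsection{Relative invariants}
Let $M$ be a smooth projective 3-fold and $\beta\in H_2(M,\BZ)$. The moduli space of stable pairs $P_n(M,\beta)$ has a virtual class of dimension $-K_M\cdot\beta$~\cite{PT09}. The insertion $\tau_0(\pt)$, obtained from $\mathrm{ch}_2$ of the universal sheaf and the point class of $M$, has codimension $2$. The series
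\[ \sfZ_\beta(M;s)=\sum_n(-q)^n\int_{[P_n(M,\beta)]^{\vir}}\tau_0(\pt)^s\ \in\Lambda \]
is constant in smooth projective families.

Let $S\subset M$ be a smooth divisor and $d=S\cdot\beta$. The space of relative stable pairs $P_n(M/S,\beta)$ also has a virtual class of dimension $-K_M\cdot\beta$, and it has a boundary map $\ev$ to the Hilbert scheme $S^{[d]}$~\cite{LW15,MPT10}. Recall that $S^{[d]}$ is smooth and projective of dimension $2d$, and connected if $S$ is. We denote the intersection pairing on its homology by $\langle-,-\rangle$ and define
\[ \sfZ_\beta(M/S;s)=\sum_n(-q)^n\,\ev_\ast\Big(\tau_0(\pt)^s\cap[P_n(M/S,\beta)]^{\vir}\Big)\,. \]
Thus
\begin{equation}\label{eq: dim}
\sfZ_\beta(M/S;s)\in H_{2e}\big(S^{[d]},\Lambda\big)\,,\qquad e=-K_M\cdot\beta-2s\,.
\end{equation}
Both series vanish unless $\beta$ is effective, and both equal $1$ for $\beta=0$, $s=0$. The relative series also vanishes if $\beta$ is negative on a component of $S$. We drop $s$ from the notation when it is zero.

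\subsection{Degeneration formula}
Let $\CM\to\BA^1$ be a projective morphism from a smooth 4-fold which is smooth away from $0$. Let $M$ be the fiber over $1$. Assume that the fiber over $0$ is a union $M_1\cup_SM_2$ of two smooth 3-folds meeting transversally along a smooth surface, and that there is a section passing through $M_1\smallsetminus S$. We allow $M_2$ and $S$ to be disconnected.

\begin{theorem}[\cite{LW15,MPT10}]\label{thm: degeneration}
Fix a class in $H_2(\CM,\BZ)$. Then
\[ \sum_\beta\sfZ_\beta(M;s)=\sum_{\beta_1,\beta_2}(-q)^{-S\cdot\beta_1}\,\big\langle\sfZ_{\beta_1}(M_1/S;s)\,,\sfZ_{\beta_2}(M_2/S)\big\rangle\,, \]
where $\beta$ and $\beta_1+\beta_2$ push forward to the fixed class, and $\beta_1$ and $\beta_2$ have equal intersection number with each component of $S$.\footnote{This is the form stated in \cite[Section 1.2]{PP14}, with the point class extended by the section. In~\cite{LW15} the moduli spaces are constructed for arbitrary $S$, and the formula is written out for connected $S$ and fixed Hilbert polynomial. It is an identity of cycles, so it splits according to the locally constant class in $H_2(\CM,\BZ)$. We use a disconnected $S$ once, exactly as in \cite[Section 4]{HL12}; see~\cite{MR23} for general normal crossing degenerations.}
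\end{theorem}

The main example is the degeneration to the normal cone of a smooth subvariety $\Gamma\subset M$, where
\[ M_1=\mathrm{Bl}_\Gamma M\,,\qquad M_2=\BP(N_\Gamma\oplus\CO_\Gamma)\,,\qquad S=\BP(N_\Gamma)\,. \]
Here $\CM$ maps to $M$. We obtain a formula for each single $\beta\in H_2(M,\BZ)$, in which the images of $\beta_1$ and $\beta_2$ in $M$ add up to $\beta$.

\subsection{Rationality in \texorpdfstring{$q$}{q}}
The next theorem is due to Bridgeland, following Toda's proof for unweighted Euler characteristics~\cite{To10}. It concerns one curve class at a time and is used only in Section~\ref{subsec: functional}.

\begin{theorem}[{\cite[Theorem 1.1]{Br11}}]\label{thm: q}
For a Calabi--Yau 3-fold $X$ and any $\beta$, the series $\sfZ_\beta(X)$ is the expansion of a rational function invariant under $q\leftrightarrow q^{-1}$. In other words, it lies in $\Lambda_0=\BQ(q+q^{-1})\subset\Lambda$.
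\end{theorem}

\subsection{Local models}\label{subsec: models}
For a line bundle $L$ on $C$ let $N=\omega_p\otimes p^\ast L$, where $\omega_p$ is the relative canonical bundle, and consider
\[ \pi\colon Y(W,L)=\BP_W(N\oplus\CO_W)\to W\,. \]
In this notation $Y_k=Y\big(W,K_C(ky)\big)$. The zero section $W=\BP(\CO_W)$ has normal bundle $N$. Let $D=\BP(N)$ be the section at infinity. We have $\sfw=D+c_1(N)$, and the relative anticanonical class of $\pi$ is $\sfw+D$. Hence
\begin{equation}\label{eq: canonical}
-K_{Y(W,L)}=2D+(\deg L+2-2g)\,F\,,\qquad -K_{Y_k}=2D+kF\,.
\end{equation}

A basis of $H_2$ is given by the classes $\sfb,\sfc$ in the zero section and the class $\sff$ of a fiber of $\pi$. For
\[ \beta=m\sfc+d\sff+j\sfb \]
we find
\begin{equation}\label{eq: degrees}
F\cdot\beta=m\,,\qquad D\cdot\beta=d\,,\qquad \sfw\cdot\beta=m\,(N\cdot\sfc)+d-2j\,.
\end{equation}
If $\beta$ is effective, then $m\geq0$, and intersecting with an ample class bounds $j$ from below in terms of $m$ and $d$. Only classes with $2d+km=2s$ contribute to~\eqref{eq: Zk}. It follows that
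\[ Z_k^{m,s}\in\BK\,,\qquad Z_k^{0,0}=1+O(x^2)\,. \]

\section{Positive twists}\label{sec: positive}

In this section we assume that $K_C(ky)\cong\CO_C(y_1+\dots+y_h)$ for distinct points $y_i\in C$. This holds for all $k\geq3$, since the line bundle is then very ample.

\subsection{Geometry}\label{subsec: geometry}

\begin{lemma}\label{lem: geometry}
There is a smooth projective family over $\BA^1$ with fibers $Y_k$ over $0$ and $Y$ over $1$, by which we identify their (co)homology, such that:
\begin{enumerate}
\item $Y$ contains disjoint smooth rational curves $\Gamma_1,\dots,\Gamma_h$ of class $\sfb$ with normal bundle $\CO(-1)^{\oplus2}$.
\item Let $\widetilde Y$ be the blow-up of $Y$ along $\Gamma=\bigsqcup\Gamma_i$, with exceptional divisor $E=\bigsqcup E_i$. It has an involution $\sigma$ which preserves each $E_i$ and satisfies
\[ \sigma^\ast F=F\,,\qquad \sigma^\ast\sfw=2E-\sfw\,. \]
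\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_i=p^{-1}(y_i)$ and $B=\bigsqcup B_i$. Consider the tautological sequence
\[ 0\to\CU\to p^\ast\CE\to\CQ\to0 \]
on $W$, and recall that $\omega_p=\CU\otimes\CQ^{-1}$. The kernel $V$ of $p^\ast\CE\to\CQ|_B$ is an extension
\[ 0\to\CU\to V\to\CQ(-B)\to0\,. \]
Set $Y=\BP_W(V)$. Scaling the extension class gives a family with central fiber
\[ \BP_W\big(\CU\oplus\CQ(-B)\big)=\BP_W\big(\omega_p(B)\oplus\CO_W\big)=Y_k\,. \]
The divisor $D$ deforms to $\BP(\CU)\subset Y$. The zero section of $Y_k$ is the vanishing locus of $\CO(-1)\to\CU$, so on $Y$ we have
\begin{equation}\label{eq: w}
\sfw=c_1\big(\CO_Y(1)\otimes\CU\big)\,.
\end{equation}

The inclusion $V\subset p^\ast\CE$ defines a birational map
\[ Y\dashrightarrow\BP_W(p^\ast\CE)=W\times_CW\,. \]
Let $\widetilde Y$ be the closure of its graph. Locally on $W$, choose an equation $z$ for $B$ and a frame $e_1,e_2$ of $p^\ast\CE$ such that $e_1$ spans $\CU$. Then $e_1,ze_2$ is a frame of $V$, the map is $[u:v]\mapsto[u':v']=[u:zv]$, and
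\[ \widetilde Y=\{uv'=zvu'\}\,. \]
This equation exhibits $\widetilde Y$ as a blow-up in two ways:
\begin{itemize}
\item of $Y$ along $\Gamma=\{z=u=0\}$,
\item of $W\times_CW$ along $\{z=v'=0\}$, which is the union of the diagonals of the fibers $B_i\times B_i$.
\end{itemize}

The component $\Gamma_i$ of $\Gamma$ over $B_i$ maps isomorphically to $B_i$ and misses $\BP(\CU)=\{v=0\}$, so its class is $\sfb$. Its exceptional divisor $E_i$ is the strict transform of $B_i\times B_i$. That fiber has trivial normal bundle and we blow up its diagonal, so $E_i\cong\BP^1\times\BP^1$ has normal bundle $\CO(-1,-1)$. Pushing $\CO_{E_i}(-E_i)$ forward to $\Gamma_i$ gives $N_{\Gamma_i}^\vee\cong\CO(1)^{\oplus2}$. This proves (i).

The exchange of the factors of $W\times_CW$ preserves the center of the second blow-up. It therefore lifts to an involution $\sigma$ of $\widetilde Y$ over $C$, which preserves each $E_i$. Let $\CU_1,\CU_2$ be the pullbacks of $\CU$ from the two factors. On $\widetilde Y$, the composition $\CO_Y(-1)\to V\to p^\ast\CE$ factors through $\CU_2$, and its zero scheme is $\{u=zv=0\}=E$. Thus $\CO_Y(1)=\CU_2^{-1}(E)$, and~\eqref{eq: w} becomes
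\[ \sfw=c_1(\CU_1)-c_1(\CU_2)+E\,. \]
Since $\sigma$ exchanges $\CU_1$ and $\CU_2$, we obtain (ii).
\end{proof}

\subsection{Symmetry}\label{subsec: symmetry}

\begin{proposition}\label{prop: positive}
Under the assumption of this section,
\[ Z_k^{m,s}/Z_k^{0,0}\in\Lambda[x+x^{-1}]\,. \]
\end{proposition}

\begin{proof}
By deformation invariance we may compute on $Y$. Degenerating to the normal cone of $\Gamma$ gives $\widetilde Y\cup_EY_\Gamma$, where $Y_\Gamma=\BP(N_\Gamma\oplus\CO_\Gamma)$. Because $\det N_\Gamma\cong K_\Gamma$, we have
\[ -K_{Y_\Gamma}=3E\,. \]
Let $\gamma$ be a curve class on $Y_\Gamma$ and $d=E\cdot\gamma$. By~\eqref{eq: dim}, the class $\sfZ_\gamma(Y_\Gamma/E)$ has dimension $3d$, whereas $E^{[d]}$ has dimension $2d$. It therefore vanishes if $d>0$. So only classes of degree zero on every $E_i$ contribute to the degeneration formula. The effective classes of this kind on $Y_\Gamma$ are the $\sum j_i[\Gamma_i]$ with $j_i\geq0$. Theorem~\ref{thm: degeneration} now reads
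\[ Z_k^{m,s}=U^{m,s}\cdot\Theta\,,\qquad U^{m,s}=\sum_\alpha\sfZ_\alpha(\widetilde Y/E;s)\,x^{-\sfw\cdot\alpha}\,. \]
Here $\Theta=1+O(x^2)$ is the contribution of $Y_\Gamma$, which does not depend on $m$ and $s$, and $\alpha$ runs over the classes with $F\cdot\alpha=m$ and $E_i\cdot\alpha=0$ for all $i$.

Such a class $\alpha$ is determined by its image $m\sfc+d\sff+j\sfb$ in $Y$. If it contributes, then this image is effective and $2d+km=2s$. Hence $U^{m,s}\in\BK$, as in Section~\ref{subsec: models}.

By Lemma~\ref{lem: geometry}~(ii), $\sigma$ is an automorphism of the pair $(\widetilde Y,E)$ which permutes the classes $\alpha$ and reverses the sign of $\sfw\cdot\alpha$. So $x^i$ and $x^{-i}$ have the same coefficient in $U^{m,s}$ for every $i$. A Laurent series with this property lies in $\Lambda[x+x^{-1}]$. In particular $U^{0,0}=1+O(x^2)$ equals $1$. Therefore $\Theta=Z_k^{0,0}$ and $Z_k^{m,s}/Z_k^{0,0}=U^{m,s}$.
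\end{proof}

\section{Recurrence}\label{sec: recurrence}

In this section we fix $m,s\geq0$ and study the two-sided sequence
\[ a_k=Z_k^{m,s}/Z_k^{0,0}\in\BK\,,\qquad k\in\BZ\,. \]

\subsection{Rational tails}

\begin{proposition}\label{prop: recurrence}
There are $c_0,\dots,c_r\in\BK$, not all zero, such that
\begin{equation}\label{eq: recurrence}
\sum_{l=0}^rc_l\,a_{k+l}=0\qquad\text{for all }k\in\BZ\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $\CC$ be the blow-up of $C\times\BA^1$ at $(y,0)$, with exceptional curve $G\cong\BP^1$. Given $k,l\in\BZ$, pull $K_C\big((k+l)y\big)$ back to $\CC$ and twist by $\CO_\CC(-lG)$. On the two components of the central fiber $C\cup G$ this line bundle restricts to $K_C(ky)$ and $\CO_G(l)$. Applying the construction of Section~\ref{subsec: models} to it and to $W\times_C\CC\to\CC$, we obtain a degeneration
\[ Y_{k+l}\ \rightsquigarrow\ Y_k\cup_FT_l\,,\qquad T_l=Y\big(p^{-1}(y)\times G,\CO_G(l)\big)\,. \]
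The pair $(T_l,F)$ does not depend on $k$, and $(Y_k,F)$ does not depend on $l$. Each copy of $F$ is identified with the projective completion of the canonical bundle of $p^{-1}(y)$. This identification is unique up to scaling by $\BC^\ast$, which acts trivially on the homology of $F^{[m]}$. Define
\[ \sfv_k^{m,s}=\sum_{F\cdot\beta=m}\sfZ_\beta(Y_k/F;s)\,x^{-\sfw\cdot\beta}\,,\qquad \sfu_l^m=\sum_{F\cdot\beta=m}\sfZ_\beta(T_l/F)\,x^{-\sfw\cdot\beta}\,. \]
A non-zero term has dimension between $0$ and $2m$. By~\eqref{eq: dim} and~\eqref{eq: canonical} this leaves finitely many values of $D\cdot\beta$. So both series are elements of the finite-dimensional $\BK$-vector space $H_\ast(F^{[m]},\BK)$.

The zero sections form a divisor in the total space, so $\sfw\cdot\beta=\sfw\cdot\beta_1+\sfw\cdot\beta_2$ for every splitting of a class $\beta$. The divisor over $\{y'\}\times\BA^1$, for $y'\neq y$, shows that $F\cdot\beta=F\cdot\beta_1$. Hence Theorem~\ref{thm: degeneration} gives
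\[ Z_{k+l}^{m,s}=(-q)^{-m}\,\big\langle\sfv_k^{m,s},\sfu_l^m\big\rangle\,. \]
Since $F^{[0]}$ is a point, the same formula writes $Z_{k+l}^{0,0}\neq0$ as a product of two scalars $\sfv_k^{0,0}$ and $\sfu_l^0$. Dividing, we find
\[ a_{k+l}=(-q)^{-m}\,\big\langle\sfv_k^{m,s}/\sfv_k^{0,0}\,,\ \sfu_l^m/\sfu_l^0\big\rangle\,. \]
For $r=\dim H_\ast(F^{[m]},\BK)$ the vectors $\sfu_l^m/\sfu_l^0$ with $0\leq l\leq r$ are linearly dependent. Any non-trivial relation among them yields~\eqref{eq: recurrence}.
\end{proof}

\subsection{Descent (proof of Theorem~\ref{thm: local})}
We know nothing about the coefficients $c_l$, but we can replace them by elements of $\BK_0$. As~\eqref{eq: recurrence} holds for all $k\in\BZ$, we may shift and rescale it so that $c_0=1$. Choose a $\BK_0$-linear map $\varphi\colon\BK\to\BK_0$ with $\varphi(1)=1$ and set
\[ b_k=\sum_{l=0}^r\varphi(c_l)\,a_{k+l}\,. \]
For $k\geq3$ we have $a_k\in\BK_0$ by Proposition~\ref{prop: positive}, and therefore
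\[ b_k=\varphi\Big(\sum_{l=0}^r c_l\,a_{k+l}\Big)=0\,. \]
The sequence $(b_k)$ is a linear combination of shifts of $(a_k)$, so it also satisfies~\eqref{eq: recurrence}. Since $c_0=1$, descending induction gives $b_k=0$ for all $k\in\BZ$. This means that
\[ a_k=-\sum_{l=1}^r\varphi(c_l)\,a_{k+l}\,, \]
and a second descending induction shows that $a_k\in\BK_0$ for all $k$.\qed

\section{Global vs.\ local invariants}\label{sec: global}

In this section we express the invariants of $X$ and of $Y_0$ through one family of relative series, and then eliminate the latter.

\subsection{Normal cone}
Let $\gamma=m\sfc+d\sff+j\sfb$ be a class on $Y_0$ with $m,d\geq0$. Since $-K_{Y_0}=2D$, the class $\sfZ_\gamma(Y_0/D)$ has dimension $2d$. This is the dimension of $D^{[d]}=W^{[d]}$, so
\[ \sfZ_\gamma(Y_0/D)=r_\gamma\cdot\big[W^{[d]}\big] \]
for a \emph{scalar} $r_\gamma\in\Lambda$. Define
\[ R_{m,d}=\sum_{\gamma\,\in\, m\sfc+d\sff+\BZ\sfb}r_\gamma\,x^{-\sfw\cdot\gamma}\ \in\BK\,. \]

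Let $M$ be a smooth projective 3-fold which contains $W$ with normal bundle $K_W$ and carries a class $A$ as in~\eqref{eq: nef}. We will take $M=X$, and also $M=Y_0$ with $A=F$. Fix $s\geq0$. For $\alpha\in H_2(M,\BZ)$ with $d=\sfw\cdot\alpha\geq0$ set
\[ e_\alpha=(-q)^{-d}\,\big\langle\sfZ_\alpha(M/W;s)\,,\big[W^{[d]}\big]\big\rangle\ \in\Lambda\,. \]

\begin{lemma}\label{lem: cone}
For every $\beta\in H_2(M,\BZ)$ we have
\[ \sum_{j\in\BZ}\sfZ_{\beta+j\sfb}(M;s)\,x^{-\sfw\cdot(\beta+j\sfb)}=\sum_{m,\alpha}e_\alpha\,R_{m,\,\sfw\cdot\alpha}\,. \]
The right hand side runs over $m\geq0$ and effective classes $\alpha\in\beta-m\sfc+\BZ\sfb$ with $\sfw\cdot\alpha\geq0$. It is a finite sum.
\end{lemma}

\begin{proof}
The degeneration to the normal cone of $W$ has central fiber $M\cup Y_0$, where $W\subset M$ is glued to $D\subset Y_0$. A splitting consists of a class $\alpha$ on $M$ and a class $\gamma=m\sfc+d\sff+j\sfb$ on $Y_0$ with $d=\sfw\cdot\alpha$. It contributes $e_\alpha r_\gamma$ to the invariant of $M$ in class $\alpha+m\sfc+j\sfb$. By~\eqref{eq: degrees},
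\[ \sfw\cdot(\alpha+m\sfc+j\sfb)=d+m\,(K_W\cdot\sfc)-2j=\sfw\cdot\gamma\,, \]
so the powers of $x$ agree and the formula follows.

For the finiteness, write $\alpha=\beta-m\sfc+i\sfb$. The inequality $0\leq A\cdot\alpha=A\cdot\beta-m\,(A\cdot\sfc)$ bounds $m$. For fixed $m$, effectivity bounds $i$ from below, and $\sfw\cdot\alpha\geq0$ bounds $i$ from above.
\end{proof}

\subsection{Fiber classes}
The only invariant we have to compute is the following standard one.

\begin{lemma}\label{lem: fiber}
For $M=Y_0$ and any $s\geq0$ we have $e_{s\sff}\neq0$.
\end{lemma}

\begin{proof}
In a contributing splitting $(\alpha,\gamma)$ of the class $s\sff$, the images of $\alpha$ and $\gamma$ in $W$ are effective with sum zero. So $\alpha=\gamma=s\sff$ and
\[ \sfZ_{s\sff}(Y_0;s)=e_{s\sff}\,r_{s\sff}\,. \]
We show that the coefficient of $(-q)^s$ on the left is $1$.

Let $\CO_{Y_0}\to\CG$ be a stable pair of class $s\sff$ with $\chi(\CG)=s$, and let $\CO_\Sigma\subset\CG$ be the image of the section. The curve $\Sigma$ is supported on finitely many fibers of $\pi$. As $\CO_\Sigma(-D)$ is a quotient of $\CO_{Y_0}(-D)$, we have $R^1\pi_\ast\CO_\Sigma(-D)=0$. Hence
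\[ \operatorname{length}\pi_\ast\CO_\Sigma(-D)=\chi(\CO_\Sigma)-s\leq\chi(\CG)-s=0\,. \]
It follows that $\CG=\CO_\Sigma$ and $R\pi_\ast\CO_\Sigma(-D)=0$. On a $\BP^1$-bundle the latter means that $\CO_\Sigma$ is pulled back from the base, so $\Sigma=\pi^{-1}(\xi)$ for some $\xi\in W^{[s]}$.

Thus pullback is a bijective morphism $W^{[s]}\to P_s(Y_0,s\sff)$. Since $\pi^\ast$ is fully faithful on derived categories, its differential
\[ \Ext^1(I_\xi,I_\xi)_0\to\Ext^1(\pi^\ast I_\xi,\pi^\ast I_\xi)_0 \]
is bijective as well. So the moduli space is isomorphic to $W^{[s]}$, which is smooth of the virtual dimension $2s$. The class $\tau_0(\pt)$ is represented by the locus of subschemes containing a given point of $W$. For $s$ distinct points these loci meet transversally in a single point.
\end{proof}

\subsection{Triangularity (proof of Theorem~\ref{thm: reduction})}
Apply Lemma~\ref{lem: cone} to $M=Y_0$ and $\beta=m\sfc+s\sff$. The left hand side is $Z_0^{m,s}$. Only series $R_{m',d'}$ with $m'\leq m$ occur on the right, because $F$ is nef. If $m'=m$, then $\alpha=s\sff+i\sfb$ and $d'=s-2i$, where $i\geq0$ because $\pi_\ast\alpha$ is effective. With the lexicographic order on $\BZ_{\geq0}^2$ we thus have
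\[ Z_0^{m,s}\ \in\ e_{s\sff}\,R_{m,s}+\sum_{(m',d')<(m,s)}\Lambda\cdot R_{m',d'}\,. \]
By Lemma~\ref{lem: fiber} and induction, every $R_{m,d}$ is a finite $\Lambda$-linear combination of the series $Z_0^{m',s'}$.

Now apply Lemma~\ref{lem: cone} to $M=X$ and $s=0$. It writes $x^{-\sfw\cdot\beta}\,\PT_\beta(q,x^2)$ as a finite $\Lambda$-linear combination of the $R_{m,d}$.\qed

\subsection{Functional equations (proof of Theorem~\ref{thm: main})}\label{subsec: functional}
Set $\Phi(Q)=\PT_\beta(q,Q)/\PT_0(q,Q)$, noting that $\PT_0=1+O(Q)$. By Theorems~\ref{thm: local} and~\ref{thm: reduction}, both $x^{-\sfw\cdot\beta}\,\PT_\beta(q,x^2)$ and $\PT_0(q,x^2)$ lie in $Z_0^{0,0}\cdot\BK_0$. Hence
\begin{equation}\label{eq: final}
x^{-\sfw\cdot\beta}\,\Phi(x^2)\in\BK_0\,.
\end{equation}
In particular $u(x)\,\Phi(x^2)=v(x)$ for some $u,v\in\Lambda[x^{\pm1}]$, and we may assume that the coefficient of $x^0$ in $u$ is $1$.

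By Theorem~\ref{thm: q}, the coefficients of $\Phi$ lie in $\Lambda_0=\BQ(q+q^{-1})$. Choose a $\Lambda_0$-linear map $\Lambda\to\Lambda_0$ which fixes $1$. Applying it to the coefficients of the even powers of $x$ in our identity, we obtain
\[ u_0(Q)\,\Phi(Q)=v_0(Q)\,,\qquad u_0,v_0\in\Lambda_0[Q^{\pm1}]\,,\quad u_0\neq0\,. \]
So $\Phi$ is the expansion of
\[ f_\beta=v_0/u_0\in\BQ(q+q^{-1},Q)\,, \]
which proves the rationality and the first functional equation. By~\eqref{eq: final}, the rational function $x^{-\sfw\cdot\beta}f_\beta(q,x^2)$ is invariant under $x\mapsto x^{-1}$. This is the second functional equation.\qed

\begin{remark}
If $g\geq1$, then $|K_C|$ contains a reduced (possibly empty) divisor, so Proposition~\ref{prop: positive} applies to $k=0$ and Section~\ref{sec: recurrence} can be skipped. Lemma~\ref{lem: cone} with $\beta=0$ and $s=0$ gives $\PT_0(q,x^2)=R_{0,0}=Z_0^{0,0}$. It follows that $f_\beta$ is a Laurent polynomial in $Q$ whenever $g\geq 1$.
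\end{remark}

\end{document}
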